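\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\crg}{\operatorname{cr}}
\newcommand{\gcr}{\operatorname{gcr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{Drawing the Hypercube in Several Planes or Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-planar crossing number of a graph is the least total number of crossings when its edges are distributed among $k$ planes.
In 2006, Czabarka, S\'ykora, Sz\'ekely and Vrt'o drew the $n$-dimensional hypercube in two planes with $O(2^{3n/2})$ crossings, and left open an exponential gap to the lower bound $2^n n^{O(1)}$.
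We close this gap for every number of planes: for all $n>4k$, the $k$-planar crossing number of the $n$-cube is $\Theta\big(k2^n(2^{n/k}-16)\big)$, with absolute implied constants.
In particular, its biplanar crossing number is $\Theta(2^{3n/2})$.

We also show that pages of a book are far weaker than planes.
The $k$-page crossing number of the $n$-cube is $4^{n-o(n)}$ if and only if $k=o(n)$.
The proof is an entropy argument which limits the number of parts in a balanced partition of the cube with a sparse quotient.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crg(G)$ of a graph $G$ is the least number of edge crossings in a drawing of $G$ in the plane.
The hypercube $Q_n$ is one of the classical test cases for this parameter, partly because of its role in circuit layout.
Its crossing number is $\Theta(4^n)$ by results of Madej~\cite{Madej} and of S\'ykora and Vrt'o~\cite{SV}.

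A circuit usually has several layers, and so one may replace a single drawing by a collection of drawings which together show all the edges.
The following notion was introduced by Owens~\cite{Owens} for $k=2$, and by Shahrokhi, S\'ykora, Sz\'ekely and Vrt'o~\cite{SSSVplanes} in general.

\begin{definition}[$k$-planar crossing number]
The \emph{$k$-planar crossing number} $\crg_k(G)$ is the minimum of $\crg(G_1)+\dots+\crg(G_k)$ over all partitions of $G$ into $k$ edge-disjoint spanning subgraphs $G_1,\dots,G_k$.
For $k=2$ it is called the \emph{biplanar crossing number}.
\end{definition}

In the worst case, $k$ planes reduce the crossing number by a factor of $\Theta(k^2)$~\cite{PSTT,Asplund}.
For the hypercube the saving is exponential.
In their survey of results and problems on the subject, Czabarka, S\'ykora, Sz\'ekely and Vrt'o~\cite{CSSV} assigned half of the $n$ directions to each of two planes and obtained $\crg_2(Q_n)=O(2^{3n/2})$.
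The available lower bounds come from counting edges and have the form $2^nn^{O(1)}$.
Later work improved the drawings in small dimensions~\cite{ClarkSpencer} but, to our knowledge, even the exponential growth rate of $\crg_2(Q_n)$ has remained open.

We determine the order of magnitude, uniformly in $k$.
By a theorem of Kleinert~\cite{Kleinert}, $\crg_k(Q_n)=0$ exactly when $n<4k$.
For all $n>4k$, we prove in Theorem~\ref{thm:planes} that
\[
  \crg_k(Q_n)=\Theta\big(k\,2^n\,(2^{n/k}-16)\big).
\]
For $n\geq5k$, the answer is the same even if all edges must be straight and each vertex must have the same position in all the planes.
The picture changes when the vertices are in addition confined to a common spine.

\begin{definition}[$k$-page crossing number]
A \emph{$k$-page drawing} of $G$ consists of a linear order of $V(G)$ and an assignment of the edges to $k$ pages.
Two edges of the same page \emph{cross} if their four ends are distinct and alternate in the order.
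The \emph{$k$-page crossing number} $\nu_k(G)$ is the least number of crossing pairs in such a drawing.
\end{definition}

Two pages form a plane, and so $\nu_{2k}(G)\geq\crg_k(G)$.
From three pages on, the usual lower bounds via bisection width fail, since there are expanders with crossing-free $3$-page drawings~\cite{DSW}.
The general bound of Shahrokhi, Sz\'ekely, S\'ykora and Vrt'o~\cite{SSSVbooks} gives only $\nu_k(Q_n)=\Omega(n^32^n)$ for fixed $k$, while the standard drawings have $\Theta(4^n)$ crossings.
We show in Theorem~\ref{thm:books} that
\[
  \nu_k(Q_n)\geq 4^n\,e^{-140\sqrt{kn}}\qquad\text{for }k\leq n/10^4 .
\]
Thus two planes already lower the growth rate from $4$ to $2\sqrt2$, whereas $o(n)$ pages do not lower it at all.
The range $k=o(n)$ is best possible (Corollary~\ref{cor:threshold}).
Some loss against $4^n$ is also necessary, as $\nu_{10}(Q_n)=o(4^n)$ by Proposition~\ref{prop:bookupper}.

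We give the drawings in Section~\ref{sec:basic}, and the two lower bounds in Sections~\ref{sec:planes} and~\ref{sec:books}.

\section{Preliminaries}

All graphs are finite and simple, and $[n]=\{1,\dots,n\}$.
The hypercube $Q_n$ has vertex set $\{0,1\}^n$.
For a vertex $x$ and $i\in[n]$, we denote by $x^i$ the vertex obtained by flipping the $i$-th coordinate, and say that the edge $xx^i$ has \emph{direction}~$i$.
There are $n2^{n-1}$ edges.

The \emph{geometric $k$-planar crossing number} $\gcr_k(G)$, defined in~\cite{PSTT}, is the least number of crossings between equally coloured edges, over all straight-line drawings of $G$ and all colourings of its edges with $k$ colours.
Clearly $\crg_k(G)\leq\gcr_k(G)$.

Besides Euler's formula, we use two known results on drawings. Put
\[
  \Phi(G)=16\crg(G)+\sum_{v\in V(G)}\deg(v)^2 .
\]

\begin{theorem}[Pach, Shahrokhi and Szegedy~\cite{PSS}]\label{thm:bisect}
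The vertices of a graph $G$ on $N\geq2$ vertices can be partitioned into two sets, each of size at most $2N/3$, with at most $1.58\sqrt{\Phi(G)}$ edges between them.
\end{theorem}

\begin{theorem}[Kleinert~\cite{Kleinert}]\label{thm:kleinert}
The least number of planar graphs whose union is $Q_n$ equals $\lceil(n+1)/4\rceil$.
\end{theorem}

We write $H$ for Shannon entropy and $I$ for mutual information, both with natural logarithms, and use their standard properties without comment.
For probability distributions $p,q$ on a finite set such that $q$ vanishes wherever $p$ does, let
\[
  \|q-p\|^2=\sum_a\big(q(a)-p(a)\big)^2,\qquad
  \chi(q,p)^2=\sum_{a:\,p(a)>0}\frac{\big(q(a)-p(a)\big)^2}{p(a)} .
\]
Both expressions are convex functions of the pair $(q,p)$.

\section{Basic constructions}\label{sec:basic}

We begin with the upper bounds, which also indicate what the lower bounds have to capture.

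\begin{proposition}\label{prop:onepage}
The one-page drawing of $Q_d$ in the order of binary numbers has at most $2\cdot4^d$ crossings.
\end{proposition}

\begin{proof}
For each $j=0,\dots,d-1$ there are $2^{d-1}$ edges of length $2^j$, and at most $2^j$ of them pass over any one vertex.
An edge crossing $e$ passes over an end of $e$.
So an edge of length $2^j$ is crossed by at most $2(1+2+\dots+2^j)<2^{j+2}$ edges that are not longer than itself.
The total is at most $\sum_{j<d}2^{d-1}2^{j+2}\leq2\cdot4^d$.
\end{proof}

The next construction uses the partition by directions from~\cite{CSSV}.
To keep the edges straight, we arrange the subcubes along parallel lines, in the spirit of Eppstein's layered drawings~\cite{Eppstein}.

\begin{proposition}\label{prop:planeupper}
For $1\leq k\leq n$ we have $\crg_k(Q_n)\leq\gcr_k(Q_n)\leq4k\,2^{n+n/k}$.
\end{proposition}

\begin{proof}
Split the directions into $k$ groups of sizes $d_i\leq\lceil n/k\rceil$, and colour each edge by its group.
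Colour $i$ forms $2^{n-d_i}$ disjoint copies of $Q_{d_i}$.
Write a vertex as $(t_1,\dots,t_k)$, where $t_i\in\{0,\dots,2^{d_i}-1\}$ encodes its coordinates in group $i$.
Choose reals $\alpha_1,\dots,\alpha_k$ linearly independent over $\mathbb Q$, and place the vertex at
\[
  \Big(\sum_j t_j,\ \sum_j\big(\alpha_jt_j+\varepsilon t_j^2\big)\Big).
\]
For $\varepsilon=0$, the linear form $(u,v)\mapsto v-\alpha_iu$ takes the value $\sum_{j\neq i}(\alpha_j-\alpha_i)t_j$ at this point.
This value is constant on each copy of colour $i$, and differs between copies.
Hence, for small $\varepsilon>0$, the copies of each colour have disjoint convex hulls.
Each copy then lies on a parabola in the order of binary numbers, and a small perturbation into general position changes no monochromatic crossing.
By Proposition~\ref{prop:onepage}, there are at most
$\sum_i2^{n-d_i}\cdot2\cdot4^{d_i}\leq4k\,2^{n+n/k}$ such crossings.
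\end{proof}

In a book, we instead combine Hamming weights with the reflected order commonly used for products of graphs~\cite{BK,CLR}.

\begin{proposition}\label{prop:bookupper}
For $1\leq r\leq n$ we have $\nu_{2r}(Q_n)\leq n^2\,4^n\,\lfloor n/r\rfloor^{-r/2}$.
\end{proposition}

\begin{proof}
Split the directions into $r$ groups, each of size at least $b=\lfloor n/r\rfloor$.
Let the \emph{cell} $(w_1,\dots,w_r)$ consist of the vertices with exactly $w_i$ ones in group $i$, for all $i$.
Since $\binom aw\leq2^a/\sqrt a$, a cell has at most $2^nb^{-r/2}$ vertices.

Order the cells recursively: sort them by $w_1$, and order the cells with a given $w_1$ by the order for $(w_2,\dots,w_r)$, reversed when $w_1$ is odd.
Place the vertices of each cell consecutively.
An edge which changes $w_i$ from $w$ to $w+1$ goes to the page $(i,\,w\bmod2)$.

For fixed $i$, $w_1,\dots,w_{i-1}$ and $w$, these edges join two consecutive blocks of cells, and they match the cells of the two blocks in a nested way.
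Distinct pairs of blocks used on the same page are disjoint.
Therefore two edges of a page can cross only if they join the same two cells.
Each of the $n2^{n-1}$ edges is thus crossed at most $n2^nb^{-r/2}$ times.
\end{proof}

\section{Lower bound for planes}\label{sec:planes}

Our first main result says that the partition by directions is optimal up to a constant factor whenever $n\geq5k$. It also covers the range closer to Kleinert's threshold.

\begin{theorem}\label{thm:planes}
There is an absolute constant $c>0$ such that, for all $k\geq1$ and $n>4k$,
\[
  c\,k\,2^n(2^{n/k}-16)\ \leq\ \crg_k(Q_n)\ \leq\ 12\,k\,2^n(2^{n/k}-16).
\]
In particular, $\crg_2(Q_n)=\Theta(2^{3n/2})$. For $n\geq5k$, both $\crg_k(Q_n)$ and $\gcr_k(Q_n)$ are $\Theta(k2^{n+n/k})$.
\end{theorem}

The graph drawn in one plane may be disconnected, so its bisection width tells us nothing.
We therefore bisect repeatedly, following the method of Pach, Spencer and T\'oth~\cite{PST} for monotone graph classes, until the pieces are too small to hold the edges.

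To get constants independent of $k$ we also need to split vertices of high degree, so we work in a class slightly larger than the subgraphs of cubes.
Let $\cQ$ be the class of graphs that have a homomorphism to some hypercube which is injective on the neighbourhood of every vertex.
Its members are bipartite.
It contains the hypercubes, and is closed under taking subgraphs and under splitting a vertex into several vertices that share out its edges.
Harper's edge-isoperimetric bound~\cite{Harper} extends to $\cQ$ with the usual proof.

\begin{lemma}\label{lem:harper}
A graph in $\cQ$ with $N\geq1$ vertices has at most $\frac12N\log_2N$ edges.
\end{lemma}

\begin{proof}
We use induction on $N$, and may assume that there is an edge.
The coordinate in which the images of its ends differ splits the vertices into nonempty sets of sizes $a\leq b$.
The edges between these sets form a matching, so there are at most $\frac12(a\log_2a+b\log_2b)+a$ edges in total.
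This is at most $\frac12N\log_2N$, because by concavity $-p\log_2p-(1-p)\log_2(1-p)\geq2p$ for $p=a/N\leq\frac12$.
\end{proof}

\begin{lemma}\label{lem:phi}
If $G\in\cQ$ has $N$ vertices and average degree $d\geq3$, then $\Phi(G)\geq2^dN/288$.
\end{lemma}

\begin{proof}
Let $s=2^{d-3}\geq1$.
Starting from $G$, apply Theorem~\ref{thm:bisect} to any piece with more than $s$ vertices and delete the edges between its two parts, until no such piece is left.
By Lemma~\ref{lem:harper}, the final pieces contain at most $\frac12N(d-3)$ edges.
So at least $3N/2$ edges have been deleted.

For $j\geq0$, consider the pieces that occur in the process and whose size lies in $\big(s(3/2)^j,\,s(3/2)^{j+1}\big]$.
None of them contains another, so they are pairwise disjoint.
Hence there are at most $(2/3)^jN/s$ of them, and their values of $\Phi$ sum to at most $\Phi(G)$.
Applying the Cauchy--Schwarz inequality for each $j$, we get
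\[
  \frac{3N}2\ \leq\ \sum_{j\geq0}1.58\sqrt{\Phi(G)\,(2/3)^jN/s}\ \leq\ 9\sqrt{\Phi(G)N/s}.
\]
Thus $\Phi(G)\geq sN/36=2^dN/288$.
\end{proof}

Removing the degree term gives an exponential crossing lemma for $\cQ$.

\begin{lemma}\label{lem:crossing}
There is an absolute constant $c>0$ such that every $G\in\cQ$ with $N$ vertices and average degree $d$ satisfies $\crg(G)\geq cN(2^d-16)$.
\end{lemma}

\begin{proof}
This is trivial for $d\leq4$.
A bipartite planar graph has at most $2N$ edges, so $\crg(G)\geq\frac12(d-4)N$.
That settles the range $4\leq d\leq40$, where $2^d-16\leq2^{40}(d-4)$.

Let $d>40$ and $D=\lceil d^2\rceil$.
In an optimal drawing of $G$, split each vertex $v$ of degree above $D$ into $\lceil\deg(v)/D\rceil$ nearby vertices, each taking at most $D$ edges consecutive around $v$.
No crossing is created.
The resulting graph $G'\in\cQ$ has at least $N$ and at most $N+dN/D\leq N(1+1/d)$ vertices.
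Its average degree is therefore at least $d^2/(d+1)\geq d-1$, and its squared degrees sum to at most $DdN$.
By Lemma~\ref{lem:phi},
\[
  \crg(G)\ \geq\ \crg(G')\ \geq\ \frac N{16}\left(\frac{2^{d-1}}{288}-d(d^2+1)\right)\ \geq\ \frac{2^dN}{20000}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Partition $Q_n$ into spanning subgraphs $G_1,\dots,G_k$.
Their average degrees $d_1,\dots,d_k$ sum to $n$.
By Lemma~\ref{lem:crossing} and convexity,
\[
  \sum_i\crg(G_i)\ \geq\ c\,2^n\sum_i(2^{d_i}-16)\ \geq\ c\,k\,2^n(2^{n/k}-16).
\]

If $n\geq5k$, then $2^{n/k}\leq2(2^{n/k}-16)$, and the upper bounds follow from Proposition~\ref{prop:planeupper}.
It remains to treat $n=4k+r$ with $1\leq r<k$.
Let $j=k-r-1$.
If $j\geq1$, Theorem~\ref{thm:kleinert} lets us draw the edges of $4j-1$ directions in $j$ planes without crossings.
Whether or not $j\geq1$, at most $5(r+1)$ directions are left, and we put at most five of them into each of the other $r+1$ planes.
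By Proposition~\ref{prop:onepage}, this costs at most $64(r+1)2^n\leq128\,r2^n$ crossings.
As $k(2^{n/k}-16)=16k(2^{r/k}-1)\geq16r\ln2>11r$, the upper bound follows.
\end{proof}

\section{Lower bound for books}\label{sec:books}

For a fixed number of pages, Theorem~\ref{thm:planes} already improves the counting bound exponentially.
Our second main result gives the correct growth rate.

\begin{theorem}\label{thm:books}
If $1\leq k\leq n/10^4$, then $\nu_k(Q_n)\geq4^ne^{-140\sqrt{kn}}$.
\end{theorem}

By Proposition~\ref{prop:planeupper}, this cannot be proved by bounding the crossing numbers of the individual pages.
We use the common spine by cutting it into $T$ equal intervals.
If there are few crossings, then almost all edges run inside the intervals or between $O(kT)$ pairs of them.
We show that the cube admits such a partition only when $\ln T=O(\sqrt{kn})$.

To do so, we follow the entropy of the current interval along a random path.
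This is inspired by the entropy method for random walks on groups~\cite{KV}, although here the sequence of intervals is not a Markov chain.
The property of the cube that we use is that, given the ends of a random shortest path of length $t$, its last step is equally likely to have any of the $t$ directions in which they differ.
A step back therefore looks much like a step forward, and little entropy is gained.
We first need a continuity estimate with no logarithmic loss.

\begin{lemma}\label{lem:continuity}
Let $p,q$ be distributions on a set of size $K$ such that $q$ vanishes wherever $p$ does. Then
\[
  |H(p)-H(q)|\ \leq\ \sqrt K\,\|q-p\|+2\chi(q,p).
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi(q,p)$. Summing over the support of $p$, we have
\[
  H(p)-H(q)=\sum_a\big(q(a)-p(a)\big)\ln\big(Kp(a)\big)+\sum_aq(a)\ln\frac{q(a)}{p(a)} .
\]
By Jensen's inequality, the second sum lies between $0$ and $\ln(1+\chi^2)\leq\chi$.
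In the first sum we use $\ln^2z\leq z$ for $z\geq1$.
The terms with $Kp(a)\geq1$ satisfy $\sum\ln^2(Kp(a))\leq K$, so by Cauchy--Schwarz they contribute at most $\sqrt K\,\|q-p\|$ in absolute value.
Each other term satisfies $p(a)\ln^2(Kp(a))\leq1/K$.
By Cauchy--Schwarz with weights $p(a)$, these terms contribute at most $\chi$ in absolute value.
\end{proof}

Let $C\colon V(Q_n)\to[T]$ be a map, and let $\Gamma$ be a graph on $[T]$.
We call an edge $xy$ of $Q_n$ \emph{stray} if $C(x)$ and $C(y)$ are distinct and nonadjacent in $\Gamma$.

\begin{lemma}\label{lem:quotient}
Let $n\geq2$. Suppose that all $T$ fibres of $C$ have the same size, that $\Gamma$ has average degree at most $K-2$, and that at most $2^{n-1}$ edges are stray.
Then $\ln T\leq16\sqrt{Kn}$.
\end{lemma}

\begin{proof}
Choose a vertex $X_0$ and a permutation $(i_1,\dots,i_n)$ of $[n]$ uniformly and independently.
Put $X_t=X_{t-1}^{\,i_t}$, $C_t=C(X_t)$ and $S_t=\{i_1,\dots,i_t\}$.
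Each $X_t$ is uniform and independent of the permutation.
In particular, $C_t$ is uniform on $[T]$, and the edge $X_tX_{t+1}$ is stray with probability at most $1/n$.
Define
\[
  h_t=H(C_t\mid X_0),\quad f_t=H(C_{t+1}\mid X_0,C_t),\quad b_t=H(C_{t-1}\mid X_0,C_t).
\]
Expanding $H(C_t,C_{t+1}\mid X_0)$ in two ways gives
\begin{equation}\label{eq:chain}
  h_{t+1}-h_t=f_t-b_{t+1}.
\end{equation}
We claim that, for $1\leq t<n$,
\begin{equation}\label{eq:step}
  f_t-b_t\ \leq\ 3\sqrt{\frac Kt}+3\sqrt{\frac K{n-t}}+\frac{\ln T}n .
\end{equation}

To prove this, give a vertex $x$ and a direction $i$ the label $\lambda(x,i)=*$ if the edge $xx^i$ is stray, and $\lambda(x,i)=C(x^i)$ otherwise.
If $C(x)=u$, then the label belongs to the set $A_u$ consisting of $u$, its neighbours in $\Gamma$, and $*$.
Note that $\Ex|A_{C_t}|\leq K$.
For nonempty $S\subseteq[n]$, let $\mu_{x,S}$ be the distribution of $\lambda(x,i)$ for uniform $i\in S$, and let $\mu_x=\mu_{x,[n]}$.

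If $S$ is a uniform $s$-element subset of $[n]$, then $s\mu_{x,S}(a)$ is hypergeometric.
So $\mu_{x,S}(a)$ has mean $\mu_x(a)$ and variance at most $\mu_x(a)/s$.
Hence, for every $x$,
\begin{equation}\label{eq:sample}
  \Ex_S\|\mu_{x,S}-\mu_x\|^2\leq\frac1s,\qquad
  \Ex_S\,\chi(\mu_{x,S},\mu_x)^2\leq\frac{|A_{C(x)}|}s .
\end{equation}

Let $W=(X_0,C_t)$, which is a function of $(X_t,S_t)$.
Consider the following three distributions on $A_{C_t}$, each depending on $W$:
\[
  p=\Ex[\mu_{X_t}\mid W],\qquad
  q^-=\Ex[\mu_{X_t,S_t}\mid W],\qquad
  q^+=\Ex[\mu_{X_t,[n]\setminus S_t}\mid W].
\]
Given $(X_t,S_t)$, the direction $i_t$ is uniform in $S_t$, and $i_{t+1}$ is uniform in its complement.
Thus $q^-$ and $q^+$ are the conditional distributions, given $W$, of $\lambda(X_t,i_t)$ and $\lambda(X_t,i_{t+1})$, respectively.
The former label is a function of $(C_{t-1},C_t)$.
The latter determines $C_{t+1}$ unless it equals $*$, which has probability at most $1/n$. Therefore
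\begin{equation}\label{eq:labels}
  b_t\geq\Ex H(q^-),\qquad f_t\leq\Ex H(q^+)+\frac{\ln T}n .
\end{equation}
Since $S_t$ is independent of $X_t$, the bounds~\eqref{eq:sample} and the conditional Jensen inequality give
$\Ex\|q^--p\|^2\leq1/t$ and $\Ex\,\chi(q^-,p)^2\leq K/t$.
By Lemma~\ref{lem:continuity} and Cauchy--Schwarz,
\[
  \Ex\,|H(q^-)-H(p)|\ \leq\ \sqrt{\Ex|A_{C_t}|}\,\sqrt{1/t}+2\sqrt{K/t}\ \leq\ 3\sqrt{K/t}.
\]
In the same way, $\Ex\,|H(q^+)-H(p)|\leq3\sqrt{K/(n-t)}$.
Together with~\eqref{eq:labels}, this proves~\eqref{eq:step}.

Now let $m=\lfloor n/2\rfloor$.
We have $h_0=0$, $f_0\leq\ln n$ and $b_m\geq0$.
The numbers $t$ and $n-t$, for $1\leq t<m$, are all distinct, and $\sum_{t\leq n}t^{-1/2}\leq2\sqrt n$.
So~\eqref{eq:chain} and~\eqref{eq:step} yield
\[
  h_m=f_0-b_m+\sum_{t=1}^{m-1}(f_t-b_t)\ \leq\ \ln n+6\sqrt{Kn}+\tfrac12\ln T .
\]
On the other hand, given $X_0$, the vertex $X_m$ is uniform on a set of $\binom nm\geq2^n/(n+1)$ vertices. Hence
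\[
  \ln T-h_m=I(C_m;X_0)\leq I(X_m;X_0)\leq\ln(n+1).
\]
Adding the two inequalities and using $\ln(n+1)\leq\sqrt n$, we get $\frac12\ln T\leq8\sqrt{Kn}$.
\end{proof}

We can now return to drawings.

\begin{proof}[Proof of Theorem~\ref{thm:books}]
Let $T$ be the power of two with $e^{46\sqrt{kn}}\leq T<2e^{46\sqrt{kn}}$.
By the assumption on $k$, we have $T<2e^{0.46n}\leq2^n$.
Suppose that some $k$-page drawing of $Q_n$ has at most $4^n/(kT^3)$ crossings, of which $z_i$ lie on page $i$.
Cut the vertex order into $T$ intervals of equal size, and let $C(x)$ be the index of the interval containing~$x$.

Put $\tau=2^n/(kT^2)$.
Let $\Gamma_i$ be the graph on $[T]$ in which two distinct intervals are adjacent if at least $\tau$ edges of page $i$ join them, and let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_k$.
The number of stray edges is at most $\binom T2k\tau\leq2^{n-1}$.

Draw $\Gamma_i$ on one page in the natural order.
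Each crossing of this drawing accounts for at least $\tau^2$ crossings on page $i$, and no crossing on page $i$ is counted twice.
Deleting at most $z_i/\tau^2$ edges thus makes $\Gamma_i$ outerplanar, and so $|E(\Gamma_i)|\leq2T+z_i/\tau^2$.
Since $\sum_iz_i\leq4^n/(kT^3)=kT\tau^2$, the graph $\Gamma$ has at most $3kT$ edges.
Its average degree is at most $6k\leq8k-2$.
Lemma~\ref{lem:quotient} gives
\[
  \ln T\leq16\sqrt{8kn}<46\sqrt{kn},
\]
contrary to the choice of $T$. Consequently,
\[
  \nu_k(Q_n)\ >\ \frac{4^n}{kT^3}\ >\ \frac{4^n}{8k}\,e^{-138\sqrt{kn}}\ \geq\ 4^ne^{-140\sqrt{kn}}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $k=k(n)\geq1$. Then $\nu_k(Q_n)=4^{n-o(n)}$ if and only if $k=o(n)$.
\end{corollary}

\begin{proof}
If $k=o(n)$, combine Theorem~\ref{thm:books} with Proposition~\ref{prop:onepage}.
Otherwise there is $\delta>0$ such that, for infinitely many $n$, the integer $r=\lceil\delta n\rceil$ satisfies $2r\leq\min(k,n)$.
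For these $n$, Proposition~\ref{prop:bookupper} gives $\nu_k(Q_n)\leq n^24^n2^{-\delta n/2}$.
\end{proof}

\section{Conclusions}

We have determined the $k$-planar crossing number of $Q_n$ up to an absolute constant factor for all $n>4k$.
We have not optimized the constants, and the leading constant is open already for $k=2$.
The boundary case $n=4k$ is also open.
There the crossing number is positive by Theorem~\ref{thm:kleinert}, but Lemma~\ref{lem:crossing} gives no information.

Lemma~\ref{lem:crossing} applies to every subgraph of a cube, for instance to a Cartesian product $G$ of $m$ even cycles.
If $k\geq2$ and $2m\geq5k$, it gives $\crg_k(G)=\Omega\big(k\,4^{m/k}|V(G)|\big)$.
This is again tight.
Split each cycle into two perfect matchings, list them consecutively, and deal the resulting $2m$ edge classes of $G$ cyclically among the planes.
Every plane then receives a disjoint union of cubes of dimension at most $\lceil2m/k\rceil$.

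For books we have found the exponential growth rate, but not the order of magnitude.
For fixed $k\geq10$, the ratio $4^n/\nu_k(Q_n)$ lies between a positive power of $n$ and $e^{O(\sqrt n)}$.
Is it bounded by a polynomial in $n$ for every fixed $k$?
It would also be interesting to find the least $k$ with $\nu_k(Q_n)=o(4^n)$, which lies between $3$ and $10$.

\end{document}
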